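\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Exp}{{\sf E}}
\newcommand{\Pro}{{\sf P}}
\newcommand{\Dro}{{\sf D}}
\newcommand{\Rro}{{\sf R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\wl}{\widetilde{\lambda}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A Short Proof of Asymptotic Optimality in\\ Change Acceleration and Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem of change acceleration and detection is revisited, in which adaptively chosen treatments affect both the time of a latent change and the information that the responses carry about it. Song and Fellouris showed that a procedure alternating between two blocks of treatments minimizes the expected sample size, to first order, as the false alarm probability vanishes. A shorter proof of this theorem is given, under slightly weaker assumptions. The sample size is split at the change-point, and both parts are controlled with one elementary drift inequality. After the change, this inequality bounds the information that an arbitrary procedure collects while the posterior odds is below a given level. No auxiliary systems, overshoot estimates or renewal theory are needed. The explicit non-asymptotic bound on which the original proof rests is not used, but a short derivation of it is supplied separately.
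\end{abstract}

\section{Introduction}

Bayesian sequential change detection, which goes back to Shiryaev \cite{shiryaev}, asks for a rule that stops soon after a random change-point and rarely before it. In the classical theory \cite{lai,tv}, the observer has no influence on when the change occurs. Song and Fellouris \cite{sf} removed this restriction. Their motivating example is an instructor whose exercises both teach a skill and reveal whether it has been learned.

\subsection{The problem}
In the model of \cite{sf}, a treatment is chosen at every step. It affects the chance that the change occurs, as well as the law of the next response. The aim is to minimize the expected number of responses, subject to a bound $\alpha$ on the probability of false alarm. The procedure of \cite{sf} repeats one block of treatments to bring about the change, repeats a second block to confirm it, and returns to the first if the confirmation fails. The main theorem of that work \cite[Corollary 6.2]{sf} states that, for suitable blocks and thresholds, both the expected sample size of this procedure and the optimal one are asymptotic to
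\[
\lambda^*+|\log\alpha|/\Dro^* \qquad\text{as }\alpha\to0 .
\]
Here $\lambda^*$ is the least expected time of change and $\Dro^*$ is the best rate at which information can be collected. Our purpose is to give a simpler proof of this theorem.

\subsection{Literature review}
The only earlier proof that we know is the original one. Most of its work lies in the upper bound \cite[Theorem 5.1 and Appendix C]{sf}. There, each stage of the procedure is coupled with hypothetical systems in which a block is repeated forever. Its length is compared with passage times of random walks, and these are estimated with Lorden's inequality \cite{lorden}. For a recent use of that inequality to bound a Bayesian detection delay, see \cite{lobloch}.

Our tool comes instead from drift analysis \cite{hajek}. Lemma \ref{lem:drift} below is an occupation-time form of the multiplicative drift theorem of Doerr, Johannsen and Winzen \cite{djw}, and it is proved with essentially their logarithmic potential. We apply it to powers of likelihood ratios, whose means are Chernoff's coefficients \cite{chernoff}. Functions of the posterior have also long served as potentials in feedback coding and active hypothesis testing \cite{burnashev,nj}.

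Two steps are taken from \cite{sf}, and we only shorten their proofs. One is the geometric bound on the number of cycles. The other is the lower bound, which rests on the change of measure of Lai \cite{lai} and of Tartakovsky and Veeravalli \cite{tv}.

\subsection{Main results}
We write a stopping time $T$ as $(T\wedge\Theta)+(T-\Theta)^+$, where $\Theta$ is the change-point. The simplification comes from two facts about the posterior odds $\Gamma_t$, both valid for \emph{every} procedure.

First, the mean of $1/\Gamma_\Theta$ on $\{\Theta<T\}$ is at most $\Exp[T\wedge\Theta]$. Thus the odds is seldom very small when the change occurs. Second, after the change, a small negative power of $\Gamma_t$ contracts in mean at a rate proportional to the information of the current step. Together, these show that the information collected after the change while $\Gamma_t<b$ is, on average, at most about $\log b+\log(1+\Exp[T\wedge\Theta])$. This is Theorem \ref{thm:after}.

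That bound does not depend on when or why the procedure switches blocks. Applied at the upper threshold, it controls the whole detection delay. Applied at the lower threshold, it controls the time lost on the acceleration block. Hence we never have to estimate the post-change length of an individual stage, or to analyze the competition between two stopping rules. The proof is self-contained apart from standard martingale inequalities, and it dispenses with two assumptions of \cite{sf} (Remark \ref{rem:compare}).

\subsection{Outline}
Section \ref{sec:form} recalls the model and the procedure. Section \ref{sec:upper} gives the non-asymptotic bounds, Section \ref{sec:asym} establishes asymptotic optimality, and Section \ref{sec:concl} concludes. The proofs are in Appendices \ref{app:odds}--\ref{app:asym}. Appendix \ref{app:explicit}, which is not needed for the main theorem, derives the explicit bound of \cite[Theorem 5.1]{sf}.

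\section{Problem formulation}\label{sec:form}
This section describes the model (Subsection \ref{sub:setup}), the posterior odds (Subsection \ref{sub:odds}) and the procedure of \cite{sf} (Subsection \ref{sub:proc}).

\subsection{Setup}\label{sub:setup}
At step $t\ge1$, a treatment $X_t\in[K]\equiv\{1,\dots,K\}$ produces a response $Y_t$. Let $\cF_t\equiv\sigma(Y_1,\dots,Y_t)$. An assignment rule $\cX=\{X_t\}$ is a sequence in which $X_t$ is $\cF_{t-1}$-measurable. The change-point $\Theta$ takes values in $\{0,1,\dots,\infty\}$, and $L_t\equiv\one\{\Theta\le t\}$.

\smallskip\noindent\textit{Change-point model.}
For a given number $\pi_0\in[0,1)$ and given functions $\pi_t:[K]^t\to[0,1)$,
\[
\Pro(\Theta=0)=\Pi_0\equiv\pi_0,\qquad
\Pro(\Theta=t\mid\Theta\ge t,\cF_{t-1})=\Pi_t\equiv\pi_t(X_1,\dots,X_t).
\]

\noindent\textit{Response model.}
Let $\cG_t\equiv\sigma(\cF_t,L_0,\dots,L_{t+1})$, which includes the state at the \emph{next} step. Given $\cG_{t-1}$, the response $Y_t$ has $\mu$-density $f_{X_t}$ if $L_t=0$, and $g_{X_t}$ if $L_t=1$. Let $I_x$ and $V_x^I$ be the mean and variance of $\log(g_x/f_x)$ under $g_x$. Let $J_x$ and $V_x^J$ be those of $\log(f_x/g_x)$ under $f_x$. Throughout, we assume that
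\[
0<I_x<\infty,\qquad 0<J_x<\infty,\qquad V_x^I<\infty\qquad\text{for all }x\in[K].
\]
In particular, $f_x$ and $g_x$ define distinct, mutually absolutely continuous laws. We set $I_*\equiv\min_xI_x$ and
\[
\Lambda_t\equiv\frac{g_{X_t}(Y_t)}{f_{X_t}(Y_t)},\qquad
\omega_t\equiv-\log(1-\Pi_t),\qquad
Z_t\equiv I_{X_t}+\omega_t\ \ge I_*,
\]
with $\Lambda_0\equiv1$. We call $Z_t$ the \emph{information} of step $t$, and we add it up over sets of steps.

\smallskip\noindent\textit{Objective.}
A procedure $(\cX,T)$ consists of an assignment rule and an $\{\cF_t\}$-stopping time. The class $\cC_\alpha$ contains the procedures with $\Pro(T<\Theta)\le\alpha$, and $\Exp[T]$ is to be minimized over this class.

\subsection{Posterior odds}\label{sub:odds}
For an arbitrary assignment rule and $0\le k\le t$, let
\[
\Gamma_t\equiv\frac{\Pro(\Theta\le t\mid\cF_t)}{\Pro(\Theta>t\mid\cF_t)},\qquad
\Rro^k_t\equiv\Pi_k\prod_{j=k}^t\Lambda_je^{\omega_j}.
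\]
The first lemma below is Bayes' rule, and the second controls the odds at the change-point. Both are proved in Appendix \ref{app:odds}.

\begin{lemma}\label{lem:bayes}
For $0\le k\le t$, $B\in\cF_t$, and any $\{\cF_t\}$-stopping time $S$,
\begin{align}
\Pro(B,\Theta=k)&=\Exp[\Rro^k_t;\,B,\Theta>t],\label{com}\\
\Gamma_{t+1}&=(\Gamma_{t}+\Pi_{t+1})\,\Lambda_{t+1}\,e^{\omega_{t+1}},\label{rec}\\
\Pro(\Theta>S\mid\cF_S)&=1/(1+\Gamma_S)\quad\text{on }\{S<\infty\}.\label{fa}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:start}
Every procedure satisfies $\Exp[1/\Gamma_\Theta;\,\Theta<T]\le\Exp[T\wedge\Theta]$.
\end{lemma}

\subsection{The two-block procedure}\label{sub:proc}
A \emph{block} $\Xi$ is a finite list of treatments, extended periodically, and $\Xi(i:j)\equiv(\Xi(i),\dots,\Xi(j))$. A \emph{run} of $\Xi$ is a set of consecutive steps on which the treatments follow $\Xi$, starting from any position in the block and after any past.

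The procedure $(\widetilde\cX,\wT)$ uses two blocks $\Xi_1,\Xi_2$ of lengths $\ell_1,\ell_2$, and thresholds $b_1\le b_2$ and $d$. It proceeds in \emph{cycles}, each made of two possibly empty stages.
\begin{itemize}
\item In an \emph{acceleration stage}, $\Xi_1$ is repeated from its first entry until $\Gamma_t\ge b_1$.
\item In the ensuing \emph{detection stage}, which starts at time $S$, say, $\Xi_2$ is repeated from its first entry until $\Gamma_t\ge b_2$ or $\Lambda_{S+1}\cdots\Lambda_t\le1/d$. If $\Gamma_t\ge b_2$, the procedure stops. Otherwise, a new cycle begins.
\end{itemize}
The first acceleration stage may open with a deterministic string $z_0$ of length $t_0\ge0$. We write $N$ for the number of cycles begun. Observe that $\wT=\inf\{t\ge0:\Gamma_t\ge b_2\}$. Hence, by \eqref{fa}, the procedure is in $\cC_\alpha$ when $b_2=(1-\alpha)/\alpha$, whatever the other parameters.

Let $\lambda$ be the mean of $\Theta$ under the deterministic sequence $z_0,\Xi_1,\Xi_1,\dots$, and let
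\[
\wl(\Xi)\equiv\sup_{t\ge0,\ z\in[K]^t}\ \sum_{n\ge0}\ \prod_{s=1}^n\bigl(1-\pi_{t+s}(z,\Xi(1:s))\bigr)
\]
be the largest mean wait for the change when $\Xi$ is repeated after some past $z$. Interrupting a wait can only shorten it. So the first acceleration stage contains, on average, at most $\lambda$ steps $t\le\Theta$. Likewise, if $\Xi$ is repeated from its first entry between $\{\cF_t\}$-stopping times $S<\infty$ and $S'$, then
\begin{equation}\label{wait}
\Exp[(S'\wedge\Theta-S)^+\mid\cF_S]\le\wl(\Xi)\,\Pro(\Theta>S\mid\cF_S).
\end{equation}

\section{Non-asymptotic upper bounds}\label{sec:upper}
We state a drift inequality (Subsection \ref{sub:drift}) and apply it after the change (Subsection \ref{sub:after}) and before it (Subsection \ref{sub:before}). The proofs are in Appendix \ref{app:upper}.

\subsection{A drift inequality}\label{sub:drift}
\begin{lemma}\label{lem:drift}
Let $\nu$ be a $\{\cG_t\}$-stopping time, let $U_t\ge0$ be $\cG_t$-measurable, and let $\gamma_t\in[0,1]$ be $\cG_{t-1}$-measurable. Suppose that $\Exp[U_t\mid\cG_{t-1}]\le(1-\gamma_t)U_{t-1}$ on $\{t>\nu\}$. Then, on $\{\nu<\infty\}$,
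\[
\Exp\Bigl[\sum_{t>\nu}\gamma_t\,\one\{U_{t-1}\ge1\}\Bigm|\cG_\nu\Bigr]\le1+\log^+U_\nu .
\]
\end{lemma}

\subsection{After the change}\label{sub:after}
As in \cite{sf}, we assume that for some $c\in(0,1)$,
\begin{equation}\label{noforce}
\pi_t(z)\le1-c\qquad\text{for all }t\ge0,\ z\in[K]^t .
\end{equation}

\begin{theorem}\label{thm:after}
Assume \eqref{noforce} and let $\epsilon\in(0,1)$. There is a constant $C_\epsilon$, depending only on $\epsilon$, $c$ and the response densities, such that for every procedure $(\cX,T)$ and every $b\ge1$,
\[
(1-\epsilon)\,\Exp\Bigl[\sum_{\Theta<t\le T}Z_t\,\one\{\Gamma_{t-1}<b\}\Bigr]
\le\log b+\log\bigl(1+\Exp[T\wedge\Theta]\bigr)+C_\epsilon .
\]
\end{theorem}

\subsection{Before the change}\label{sub:before}
Set $\rho\equiv\max_x\int\sqrt{f_xg_x}\,d\mu<1$ and $\eta\equiv(b_1+d)/(d(1+b_1))$.

\begin{theorem}\label{thm:before}
If $b_1,d>1$, the two-block procedure satisfies $\Exp[N]\le1/(1-\eta)$ and
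\[
\Exp[\wT\wedge\Theta]\le\lambda+\frac{\Exp[N]}{1+b_1}\left(\wl(\Xi_1)+\frac{1+\frac12\log d}{1-\rho}\right).
\]
\end{theorem}

\section{Asymptotic optimality}\label{sec:asym}
After recalling the framework of \cite{sf} (Subsection \ref{sub:frame}), we give matching upper and lower bounds (Subsections \ref{sub:aub} and \ref{sub:lb}) and combine them (Subsection \ref{sub:opt}). The proofs are in Appendix \ref{app:asym}.

\subsection{Asymptotic framework}\label{sub:frame}
Let $\alpha\to0$. The densities and the constant $c$ in \eqref{noforce} are fixed, while the change-point model, the blocks and $z_0$ may depend on $\alpha$. We write
\[
h\equiv|\log\alpha|,\qquad\lambda^*\equiv\inf_\cX\Exp[\Theta],\qquad Q\equiv\lambda^*+h .
\]

\noindent\textit{Assumptions on the model.}
Besides \eqref{noforce}, we assume that some block $\Xi_0$ satisfies
\begin{equation}\label{block0}
\alpha\,\wl(\Xi_0)=o(Q).
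\end{equation}
We also assume that there is a positive $\Dro^*=O(1)$ with the following property. For each $\epsilon\in(0,1)$ and all small $\alpha$, every sequence of treatments satisfies
\begin{equation}\label{cap}
\sup_{t\ge0}\ \sum_{s=1}^{n_\epsilon}Z_{t+s}\le(1+\epsilon)\,\Dro^*n_\epsilon,
\qquad n_\epsilon\equiv\lfloor(1-\epsilon)h/\Dro^*\rfloor .
\end{equation}
Since $Z_t\ge I_*$, it follows that $\Dro^*$ is bounded away from zero. Thus $n_\epsilon$ has the order of $h$, and $\lambda^*+h/\Dro^*$ has the order of $Q$.

\smallskip\noindent\textit{Assumptions on the blocks.}
For $\Xi\in\{\Xi_1,\Xi_2\}$, we assume that there are a number $\bar\omega(\Xi)\ge0$, called $d(\Xi)$ in \cite{sf}, and positive integers $M(\Xi,\delta)$, $\delta>0$, such that
\begin{equation}\label{stable}
\Bigl|\frac1n\sum_{t\in\text{run}}\omega_t-\bar\omega(\Xi)\Bigr|\le\delta
\qquad\text{for every run of $\Xi$ of length }n\ge M(\Xi,\delta).
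\end{equation}
Let $I(\Xi),J(\Xi),V^I(\Xi),V^J(\Xi)$ be the averages of $I_x,J_x,V_x^I,V_x^J$ over the entries of $\Xi$. Set $\Dro(\Xi)\equiv I(\Xi)+\bar\omega(\Xi)$ and $\Dro_i\equiv\Dro(\Xi_i)$. By \eqref{noforce}, $I_*\le\Dro_i=O(1)$. We require that, for $i=1,2$ and every $\delta\in(0,1)$,
\begin{equation}\label{growth}
M(\Xi_i,\delta)=o(h),\qquad\ell_i=O(h),\qquad\log\wl(\Xi_1)=o(\lambda+h),\qquad t_0=o(Q),
\end{equation}
and that the blocks are suited to their tasks:
\begin{equation}\label{good}
\lambda\sim\lambda^*,\qquad\Dro_2\sim\Dro^* .
\end{equation}

\noindent\textit{Thresholds.}
With $A\equiv\wl(\Xi_1)+\log(b_2)/\Dro_2$ and $\Delta\equiv1/\Dro_1-1/\Dro_2$, the choice of \cite{sf} is
\begin{equation}\label{thr}
b_2=\frac{1-\alpha}{\alpha},\qquad b_1=\min\Bigl\{b_2,\ \frac A\Delta-1\Bigr\},\qquad
d=\frac{b_1A}{1/\Dro_2+1/J(\Xi_2)},
\end{equation}
where $b_1=b_2$ if $\Delta\le0$.

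\subsection{Asymptotic upper bound}\label{sub:aub}
The following deterministic lemma converts information into time.

\begin{lemma}\label{lem:run}
Assume \eqref{cap}--\eqref{growth}, and let $i\in\{1,2\}$ be such that $\Dro_i\ge\Dro^*-o(1)$. Then, for each $\epsilon>0$ and all small $\alpha$, every run of $\Xi_i$ of length $n$ has information at least $(\Dro^*-\epsilon)n-\epsilon h$.
\end{lemma}

When $\ell_i=o(h)$, this is immediate from \eqref{stable}. An argument is needed only for longer blocks.

\begin{theorem}\label{thm:aub}
Assume \eqref{noforce} and \eqref{cap}--\eqref{good}. With the thresholds \eqref{thr},
\[
\Exp[\wT]\le(\lambda^*+h/\Dro^*)(1+o(1)).
\]
\end{theorem}

\subsection{Universal lower bound}\label{sub:lb}
The next result is \cite[Theorem 6.1]{sf}.

\begin{theorem}\label{thm:lb}
Assume \eqref{noforce}, \eqref{block0} and \eqref{cap}. Then
\[
\inf_{(\cX,T)\in\cC_\alpha}\Exp[T]\ge(\lambda^*+h/\Dro^*)(1+o(1)).
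\]
\end{theorem}

\subsection{Asymptotic optimality}\label{sub:opt}
Theorems \ref{thm:aub} and \ref{thm:lb}, together with \eqref{fa}, give the main theorem of \cite{sf}.

\begin{corollary}\label{cor:main}
Assume \eqref{noforce} and \eqref{block0}--\eqref{good}, and choose the thresholds by \eqref{thr}. Then $(\widetilde\cX,\wT)\in\cC_\alpha$ for every $\alpha\in(0,1)$, and
\[
\Exp[\wT]\ \sim\ \inf_{(\cX,T)\in\cC_\alpha}\Exp[T]\ \sim\ \lambda^*+\frac{|\log\alpha|}{\Dro^*}.
\]
\end{corollary}

\begin{remark}\label{rem:compare}
The hypotheses of \cite[Corollary 6.2]{sf} imply ours. In addition, they require that $V_x^J<\infty$ and that $|\log\zeta|=o(\lambda+h)$, where $\zeta$ is the lower bound on transition probabilities defined in Appendix \ref{app:explicit}. Neither condition is needed here. Moreover, the remainder term of \cite{sf} contains $3\ell_1+2\ell_2$, which need not be negligible when $\ell_i$ has the order of $h$. Lemma \ref{lem:run} covers the whole stated range $\ell_i=O(h)$.
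\end{remark}

\begin{remark}\label{rem:prefix}
In \cite{sf}, $t_0$ is introduced as a fixed integer and is bounded in the applications, so $t_0=o(Q)$ holds. Some restriction on $t_0$ is necessary. For instance, take a constant transition probability and $\Xi_1=\Xi_2$, so that $b_1=b_2$. A long string $z_0$ of a less informative treatment then leaves $\lambda$ unchanged but determines the detection delay.
\end{remark}

\section{Conclusion}\label{sec:concl}
The asymptotic optimality of the two-block procedure follows from a bound on post-change information that holds for all procedures, together with a count of the cycles that switch too early. Since Theorem \ref{thm:after} does not refer to blocks or stages, it can be applied to other assignment rules. It would be interesting to find an analogue for several change-points.

\appendix

\section{Proofs regarding the posterior odds}\label{app:odds}

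\begin{proof}[Proof of Lemma \ref{lem:bayes}]
On the events $\{\Theta=k\}$ and $\{\Theta>t\}$, the vector $(Y_1,\dots,Y_t)$ has the respective sub-probability densities
\[
\Pi_k\prod_{0\le j<k}(1-\Pi_j)\prod_{j=1}^tf_{X_j}(y_j)\prod_{j=k}^t\Lambda_j
\qquad\text{and}\qquad
\prod_{j=0}^t(1-\Pi_j)\prod_{j=1}^tf_{X_j}(y_j).
\]
Their ratio is $\Rro^k_t$, which proves \eqref{com}. Summing over $k$ gives $\Gamma_t=\sum_{k\le t}\Rro_t^k$, and \eqref{rec} follows. Identity \eqref{fa} is the definition of $\Gamma_t$, applied on each event $\{S=t\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:start}]
By the definition of the odds, $\Exp[L_t/\Gamma_t\mid\cF_t]\le\Pro(\Theta>t\mid\cF_t)$, where $0/0\equiv0$. Since $\{T>t\}\in\cF_t$,
\[
\Exp[1/\Gamma_\Theta;\,\Theta<T]\le\sum_{t\ge0}\Exp[L_t/\Gamma_t;\,T>t]
\le\sum_{t\ge0}\Pro(\Theta>t,\,T>t)=\Exp[T\wedge\Theta].\qedhere
\]
\end{proof}

\section{Proofs regarding the upper bounds}\label{app:upper}

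\begin{proof}[Proof of Lemma \ref{lem:drift}]
The function $\varphi(u)\equiv\min\{u,1\}+\log^+u$ is non-negative, increasing, concave and differentiable, with $u\varphi'(u)=\min\{u,1\}$. Bounding $\varphi$ by its tangent at $U_{t-1}$ gives, on $\{t>\nu\}$,
\[
\Exp[\varphi(U_t)\mid\cG_{t-1}]\le\varphi(U_{t-1})-\gamma_t\min\{U_{t-1},1\}.
\]
Sum over $t>\nu$ and use $\varphi\ge0$ and $\varphi(U_\nu)\le1+\log^+U_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:after}]
For $s\in(0,1)$, let $\rho_x(s)\equiv\int f_x^sg_x^{1-s}d\mu\le1$. For each real $z$, the ratio $(1-e^{-sz})/s$ increases to $z$ as $s\downarrow0$. Monotone convergence under $g_x$ therefore gives $(1-\rho_x(s))/s\to I_x$, and so
\[
\frac{1-\rho_x(s)e^{-sw}}{s}=\frac{1-\rho_x(s)}{s}+\rho_x(s)\,\frac{1-e^{-sw}}{s}\ \longrightarrow\ I_x+w
\]
uniformly in $x\in[K]$ and $w\in[0,|\log c|]$. We may thus fix $s$, depending only on $\epsilon$, $c$ and the densities, such that
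\[
\gamma_t\equiv1-\rho_{X_t}(s)e^{-s\omega_t}\ \ge\ (1-\epsilon)\,s\,Z_t\qquad\text{for all }t\ge1 .
\]

For $t\ge\Theta$ we have $\Gamma_t>0$ almost surely, and we set $U_t\equiv(b/\Gamma_t)^s$. By \eqref{rec}, $U_t\le U_{t-1}\Lambda_t^{-s}e^{-s\omega_t}$ for $t>\Theta$. Hence $\Exp[U_t\mid\cG_{t-1}]\le(1-\gamma_t)U_{t-1}$ on $\{t>\Theta\}$. Apply Lemma \ref{lem:drift} with $\nu=\Theta$, integrate over $\{\Theta<T\}\in\cG_\Theta$, and divide by $s$. The left-hand side in the theorem is then at most
\[
\frac1s+\Exp\Bigl[\log^+\frac b{\Gamma_\Theta};\,\Theta<T\Bigr]
\le\frac1s+\log b+\Exp\Bigl[\log\Bigl(1+\frac{\one\{\Theta<T\}}{\Gamma_\Theta}\Bigr)\Bigr].
\]
Jensen's inequality and Lemma \ref{lem:start} finish the proof, with $C_\epsilon=1/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:before}]
Consider a cycle whose acceleration stage ends at a finite time $S$, and call it \emph{premature} if $\Theta>S$. By \eqref{fa}, this has $\cF_S$-conditional probability $p\le1/(1+b_1)$. If the cycle is not premature, then $(\Lambda_{S+1}\cdots\Lambda_t)^{-1}$, $t\ge S$, is a non-negative $\{\cG_t\}$-martingale starting at $1$. By the maximal inequality, it reaches $d$ with conditional probability at most $1/d$. So another cycle follows with conditional probability at most $p+(1-p)/d\le\eta$. Consequently $\Exp[N]\le1/(1-\eta)$. Also, the expected number of premature cycles is at most $\Exp[N]/(1+b_1)$.

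We now count the steps $t\le\wT\wedge\Theta$. The first acceleration stage contributes at most $\lambda$ on average. Every other such step lies in the detection stage of a premature cycle, or in the acceleration stage that follows it. By \eqref{wait}, the latter contributes on average at most $\wl(\Xi_1)$ per premature cycle. For the former, set
\[
U_t\equiv\one\{\Theta>t\}\,(d\,\Lambda_{S+1}\cdots\Lambda_t)^{1/2},\qquad t\ge S .
\]
Then $U_S\le\sqrt d$ and $\Exp[U_t\mid\cG_{t-1}]\le\rho\,U_{t-1}$. Moreover, $U_{t-1}\ge1$ at each step $t\le\Theta$ of this detection stage. By Lemma \ref{lem:drift} with $\nu=S$ and $\gamma_t=1-\rho$, the $\cG_S$-conditional mean number of these steps is at most $(1+\frac12\log d)/(1-\rho)$.
\end{proof}

\section{Proofs regarding the asymptotic optimality}\label{app:asym}

\subsection{The asymptotic upper bound}

\begin{proof}[Proof of Lemma \ref{lem:run}]
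Drop the index $i$. Fix $\delta\in(0,1)$, and let $m\equiv M(\Xi,\delta)$ and
\[
a_j\equiv\bar\omega(\Xi)+\frac1m\sum_{k=0}^{m-1}I_{\Xi(j+k)} .
\]
By \eqref{stable}, the string $\Xi(j:j+m-1)$ has information at least $m(a_j-\delta)$ after any past. Repeating this string and applying \eqref{cap} gives
\[
\lfloor n_\delta/m\rfloor\,m\,(a_j-\delta)\le(1+\delta)\Dro^*n_\delta .
\]
Since $m=o(n_\delta)$ and $\Dro^*=O(1)$, there is a constant $C$, free of $\delta$, such that $a_j\le\Dro^*+C\delta$ for all $j$ and all small $\alpha$.

The $a_j$ have period $\ell$ and mean $\Dro(\Xi)$, which is at least $\Dro^*-\delta$ for small $\alpha$. So the non-negative numbers $\Dro^*+C\delta-a_j$ sum to at most $(C+1)\delta\ell$ over a period. Over any $k$ consecutive indices, they sum to at most $(C+1)\delta(k+\ell)$.

A run of length $n\ge m$ contains $k=n-m+1$ of the above strings, with consecutive indices $j$, and each step belongs to at most $m$ of them. Its information is therefore at least
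\[
\sum_j(a_j-\delta)\ \ge\ k(\Dro^*-2\delta)-(C+1)\delta\ell\ \ge\ (\Dro^*-2\delta)n-m\Dro^*-(C+1)\delta\ell .
\]
The last bound is trivial when $n<m$. Since $m=o(h)$ and $\ell=O(h)$, it remains to take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aub}]
\textit{Before the change.}
If $b_1=b_2$, only the first acceleration stage is used, so $N=1$ and $\Exp[\wT\wedge\Theta]\le\lambda$. Otherwise, $A=\Delta(1+b_1)$ with $0<\Delta\le1/I_*$. Since $A\to\infty$, \eqref{thr} shows that $b_1,d\to\infty$, that $\wl(\Xi_1)\le A=O(b_1)$, and that $d=O(b_1^2)$. Theorem \ref{thm:before} then applies, and in either case we obtain
\begin{equation}\label{pre}
\Exp[N]\le1+o(1),\qquad\Exp[\wT\wedge\Theta]\le\lambda+O(1)=\lambda^*+o(Q).
\end{equation}
In particular, $\log(1+\Exp[\wT\wedge\Theta])=o(Q)$.

\smallskip\noindent\textit{After the change.}
Let $T_1$ and $T_2$ count the steps $t\in(\Theta,\wT]$ that lie in acceleration and detection stages, respectively. All these steps have $\Gamma_{t-1}<b_2\le e^h$, and those counted by $T_1$ have $\Gamma_{t-1}<b_1$. Fix a small $\epsilon>0$. Theorem \ref{thm:after}, with $b=b_2$ and with $b=b_1$, gives
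\begin{equation}\label{two}
\Exp\Bigl[\sum_{\Theta<t\le\wT}Z_t\Bigr]\le\frac h{1-\epsilon}+o(Q),\qquad
I_*\,\Exp[T_1]\le\frac{\log b_1}{1-\epsilon}+o(Q).
\end{equation}

It suffices to argue along sequences $\alpha\to0$ on which the bounded quantity $\Dro_1-\Dro^*$ converges. Suppose first that its limit is non-negative. Then Lemma \ref{lem:run} applies to both blocks. Apart from at most $t_0$ steps, $(\Theta,\wT]$ consists of at most $2N$ runs, so
\[
\sum_{\Theta<t\le\wT}Z_t\ge(\Dro^*-\epsilon)(T_1+T_2-t_0)-2N\epsilon h .
\]
Suppose next that the limit is negative. Then $\Delta$ is bounded away from zero, so $\log b_1\le\log A+O(1)=o(Q)$ by \eqref{growth}. Hence $\Exp[T_1]=o(Q)$ by \eqref{two}. Applying Lemma \ref{lem:run} to the detection stages alone gives
\[
\sum_{\Theta<t\le\wT}Z_t\ge(\Dro^*-\epsilon)T_2-N\epsilon h .
\]
In both cases, \eqref{pre} and \eqref{two} yield
\[
(\Dro^*-\epsilon)\,\Exp[(\wT-\Theta)^+]\le\frac h{1-\epsilon}+2\epsilon h+o(Q).
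\]
Divide by $\Dro^*-\epsilon$, add the bound on $\Exp[\wT\wedge\Theta]$ in \eqref{pre}, and let $\alpha\to0$ and then $\epsilon\to0$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
Let $(\cX,T)\in\cC_\alpha$ with $\Exp[T]<\infty$. The estimates below are uniform over such procedures. We may assume that $\Xi_0$ is repeated after time $T$, since this changes neither $\Exp[T]$ nor $\Pro(T<\Theta)$. By \eqref{wait} and \eqref{block0},
\begin{equation}\label{lb1}
\lambda^*\le\Exp[\Theta]\le\Exp[T\wedge\Theta]+\alpha\wl(\Xi_0)=\Exp[T\wedge\Theta]+o(Q).
\end{equation}

Fix $\epsilon\in(0,1)$, and let $n\equiv n_\epsilon$ and $B\equiv\{\Theta\le T<\Theta+n\}$. On $B\cap\{T=t\}$ there are at most $n$ possible values of $\Theta$. So \eqref{com} gives, for every $x>0$,
\begin{equation}\label{lb2}
\Pro(B,\ \Rro_T^\Theta\le x)\le nx\sum_{t\ge0}\Pro(T=t,\ \Theta>t)\le nx\alpha .
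\end{equation}
The process
\[
W_t\equiv\sum_{j=1}^t\one\{\Theta\le j<\Theta+n\}\,(\log\Lambda_j-I_{X_j})
\]
is a $\{\cG_t\}$-martingale with $\Exp[W_t^2]\le n\max_xV_x^I=O(h)$. By the maximal inequality, $\Pro(\sup_tW_t>h^{2/3})=o(1)$. On $B$, conditions \eqref{noforce} and \eqref{cap} give
\[
\log\Rro_T^\Theta\le\omega_0+\sum_{j=\Theta\vee1}^TZ_j+W_T\le|\log c|+(1-\epsilon^2)h+W_T .
\]
Taking $\log x=|\log c|+(1-\epsilon^2)h+h^{2/3}$ in \eqref{lb2}, we find
\[
\Pro(B)\le(n/c)\exp(h^{2/3}-\epsilon^2h)+o(1)=o(1).
\]
Therefore $\Exp[(T-\Theta)^+]\ge n\,(1-\alpha-\Pro(B))\ge(1-\epsilon)h/\Dro^*-o(h)$. Combine this with \eqref{lb1} and let $\epsilon\to0$.
\end{proof}

\section{The explicit upper bound}\label{app:explicit}
Nothing above depends on this appendix. Here we recover \cite[Theorem 5.1]{sf} with its constants. We follow the stage-by-stage decomposition of \cite{sf}, but work directly with $\{\cG_t\}$-stopping times in place of hypothetical systems.

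Assume \eqref{stable} and $V_x^J<\infty$ for all $x$. Condition \eqref{noforce} is not required. Let $\zeta$ be the infimum, over all runs of $\Xi_1$ of length $2\ell_1$, of the largest $\Pi_t$ in the run. Fix $\epsilon>0$, and put $r_i\equiv\Dro_i/(1+\epsilon)$, $M_i\equiv M(\Xi_i,\Dro_i-r_i)$ and $J\equiv J(\Xi_2)$.

\begin{theorem}\label{thm:explicit}
If $b_2\ge b_1>1$ and $d>1$, then
\[
\Exp[\wT]\le t_0+(1+\epsilon)\,\mathcal U+\frac{(1+\epsilon)^2}{1-\eta}\,\mathcal R,
\]
where
\begin{align*}
\mathcal U&\equiv\lambda+\frac{\eta\,\wl(\Xi_1)}{1-\eta}
+\frac1{1-\eta}\left[\frac{\log b_1}{\Dro_1}+\frac{\log(b_2/b_1)}{\Dro_2}
+\frac{\log d}{1+b_1}\Bigl(\frac1{\Dro_2}+\frac1J\Bigr)\right],\\
\mathcal R&\equiv M_1+M_2+3\ell_1+2\ell_2+\frac{V^I(\Xi_1)}{\Dro_1^2}+\frac{V^I(\Xi_2)}{\Dro_2^2}
+\frac{V^J(\Xi_2)}{J^2}+\frac{|\log\zeta|}{\Dro_1}.
\end{align*}
\end{theorem}

For $t_0=0$ this is the bound of \cite{sf}, with the terms of $\mathcal U$ regrouped. For $t_0>0$, the summand $t_0$ does not appear in \cite{sf}, but the example in Remark \ref{rem:prefix} shows that some such term is needed.

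We use Lorden's inequality \cite[Theorem 1]{lorden} in the following form, obtained from it by Wald's identity. If a random walk starts at $0$ and has i.i.d.\ increments with mean $u>0$ and variance $v<\infty$, then the mean time it takes to exceed $a\ge0$ is at most $a/u+1+v/u^2$.

\begin{lemma}\label{lem:passage}
Let $\nu\le\nu'$ be $\{\cG_t\}$-stopping times with $\nu<\infty$, such that $(\nu,\nu']$ is a run of $\Xi_i$. Let the starting position of the run and the level $a\ge0$ be $\cG_\nu$-measurable.
\begin{enumerate}
\item[(i)] If $L_t=1$ on the run and $\sum_{\nu<j\le t}(\log\Lambda_j+\omega_j)\le a$ for $\nu<t<\nu'$, then
\[
\Exp[\nu'-\nu\mid\cG_\nu]\le a/r_i+M_i+\ell_i+V^I(\Xi_i)/r_i^2 .
\]
\item[(ii)] If $i=2$, $L_t=0$ on the run and $-\sum_{\nu<j\le t}\log\Lambda_j\le a$ for $\nu<t<\nu'$, then
\[
\Exp[\nu'-\nu\mid\cG_\nu]\le a/J+\ell_2+V^J(\Xi_2)/J^2 .
\]
\end{enumerate}
\end{lemma}

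\begin{proof}
For (i), let $w\equiv r_i-I(\Xi_i)$. The first $n$ terms $\omega_j$ of the run sum to at least $nw-M_ir_i$. Indeed, this follows from \eqref{stable} if $n\ge M_i$, and from $w\le r_i$ otherwise. So the partial sums of $\log\Lambda_j+w$ are at most $a+M_ir_i$ before time $\nu'$.

Extend these summands beyond $\nu'$ by independent variables with the same periodic laws. Given $\cG_\nu$, their totals over successive periods are i.i.d., with mean $\ell_ir_i$ and variance $\ell_iV^I(\Xi_i)$. Apply Lorden's inequality to these totals at level $a+M_ir_i$, and multiply by $\ell_i$. Part (ii) follows in the same way, with summands $-\log\Lambda_j$ and level $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
We may assume that $\lambda,\wl(\Xi_1)<\infty$ and $\zeta>0$. Consider a stage $(S,S']$ with $S<\infty$. All means below are conditional on $\cF_S$.

\smallskip\noindent\textit{Acceleration stage.}
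Let $\nu$ be the minimum of $S'$ and the first $t\ge S\vee\Theta$ with $\Pi_{t+1}\ge\zeta$. In the first stage, require also that $t\ge t_0$. By the definition of $\zeta$ and \eqref{wait}, $\nu-S$ has mean at most $\wl(\Xi_1)+2\ell_1$. In the first stage, its mean is at most $\lambda+t_0+2\ell_1$. For $\nu<t<S'$, \eqref{rec} gives
\[
b_1>\Gamma_t\ge\zeta\prod_{\nu<j\le t}\Lambda_je^{\omega_j}.
\]
So Lemma \ref{lem:passage}(i) applies to $(\nu,S']$ with $a=\log(b_1/\zeta)$.

\smallskip\noindent\textit{Detection stage.}
Let $\nu$ be the minimum of $S'$ and the first $t\ge S$ with $L_{t+1}=1$. The run $(S,\nu]$ is empty unless $\Theta>S$, which has conditional probability at most $1/(1+b_1)$. Lemma \ref{lem:passage}(ii) applies to this run with $a=\log d$.

If $\nu<S'$, then \eqref{rec} gives $\Gamma_\nu\ge\Gamma_S\Lambda_{S+1}\cdots\Lambda_\nu\ge b_1/d$, and $\Gamma_\nu=\Gamma_S\ge b_1$ when $\Theta\le S$. Since $\Gamma_t<b_2$ for $\nu\le t<S'$, Lemma \ref{lem:passage}(i) applies to $(\nu,S']$ with
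\[
a=\log(b_2/b_1)+\one\{\Theta>S\}\log d .
\]

\noindent\textit{Summation.}
Leaving aside $\lambda+t_0$ for the first cycle and $\wl(\Xi_1)$ for each later one, a cycle thus has conditional mean length at most
\[
H\equiv\frac{\log b_1}{r_1}+\frac{\log(b_2/b_1)}{r_2}+\frac{\log d}{1+b_1}\Bigl(\frac1{r_2}+\frac1J\Bigr)+(1+\epsilon)^2\mathcal R .
\]
Whether a cycle takes place is known at its start. Hence
\[
\Exp[\wT]\le\lambda+t_0+(\Exp[N]-1)\,\wl(\Xi_1)+\Exp[N]\,H,
\]
and the bound $\Exp[N]\le1/(1-\eta)$ of Theorem \ref{thm:before} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{burnashev}
Burnashev, M. V. (1976). Data transmission over a discrete channel with feedback. Random transmission time. \emph{Probl. Inf. Transm.} \textbf{12} 250--265.

\bibitem{chernoff}
Chernoff, H. (1952). A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Ann. Math. Statist.} \textbf{23} 493--507.

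\bibitem{djw}
Doerr, B., Johannsen, D. and Winzen, C. (2012). Multiplicative drift analysis. \emph{Algorithmica} \textbf{64} 673--697.

\bibitem{hajek}
Hajek, B. (1982). Hitting-time and occupation-time bounds implied by drift analysis with applications. \emph{Adv. in Appl. Probab.} \textbf{14} 502--525.

\bibitem{lai}
Lai, T. L. (1998). Information bounds and quick detection of parameter changes in stochastic systems. \emph{IEEE Trans. Inform. Theory} \textbf{44} 2917--2929.

\bibitem{lobloch}
Lo, Y.-F. and Bloch, M. R. (2026). Covert Bayesian quickest change detection. arXiv:2605.16140.

\bibitem{lorden}
Lorden, G. (1970). On excess over the boundary. \emph{Ann. Math. Statist.} \textbf{41} 520--527.

\bibitem{nj}
Naghshvar, M. and Javidi, T. (2013). Active sequential hypothesis testing. \emph{Ann. Statist.} \textbf{41} 2703--2738.

\bibitem{shiryaev}
Shiryaev, A. N. (1963). On optimum methods in quickest detection problems. \emph{Theory Probab. Appl.} \textbf{8} 22--46.

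\bibitem{sf}
Song, Y. and Fellouris, G. (2024). Change acceleration and detection. \emph{Ann. Statist.} \textbf{52} 1050--1075. Numbering follows the arXiv version, arXiv:1710.00915.

\bibitem{tv}
Tartakovsky, A. G. and Veeravalli, V. V. (2005). General asymptotic Bayesian theory of quickest change detection. \emph{Theory Probab. Appl.} \textbf{49} 458--497.

\end{thebibliography}

\end{document}
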